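\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\inv}{^{-1}}
\newcommand{\tW}{\tilde W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Disp}{\operatorname{Disp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[]{Displacement sets of automorphisms of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an automorphism of a building of finite rank, and let $\omega$ be the exponential growth rate of the Weyl group. We prove that the set of Weyl distances from a chamber to its image under $\theta$ has growth rate at most $\sqrt\omega$. Equality holds for every nontrivial automorphism of a thick irreducible building. We also show that for thick buildings this set is determined by a finite subset. As an application, we find the growth rate of the number of nonempty Deligne--Lusztig varieties $X_w(b)$ in a Kac--Moody flag variety, for every $b$.
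\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Delta$ be a building of type $(W,S)$ with Weyl distance $\delta$. The {\it displacement set} of an automorphism $\theta$ of $\Delta$ is
$$\Disp(\theta)=\{\delta(c,\theta c);\ c \text{ a chamber of } \Delta\}\subset W.$$
If $\Delta$ is thin, this is a twisted conjugacy class. If $\Delta=G/B$ and $\theta\in G$, it lists the Bruhat cells that meet the conjugacy class of $\theta$. If $\theta$ is a twisted Frobenius map, it lists the nonempty Deligne--Lusztig varieties. For infinite $W$, the following is known about its size.

(1) If $\Delta$ is thick, $W$ has no finite irreducible factor and $\theta\neq 1$, then $\Disp(\theta)$ is infinite. This is due to Abramenko and Brown \cite{AB1}.

(2) If $\theta$ is the Frobenius map on the building of a split loop group, then $\Disp(\theta)$ contains a positive proportion of the affine Weyl group. This comes from the solution of the nonemptiness problem for basic affine Deligne--Lusztig varieties; see \cite{GHKR}, \cite{He} and \cite{GHN}.

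Displacement sets in infinite buildings, including the question whether they can exhaust $W$, are the subject of Wermer's thesis \cite{We}. For spherical buildings see \cite{NPV}.

\subsection{} We consider the problem of how much of $W$ the displacement set occupies when $W$ is neither finite nor affine. Set
$$\omega=\lim_{n\to\infty}\sharp\{w\in W;\ \ell(w)\le n\}^{1/n},\quad
D_\theta(n)=\sharp\{w\in\Disp(\theta);\ \ell(w)\le n\}.$$

\begin{thm*}
There is a constant $C$, depending only on $(W,S)$, with the following properties.

(1) For any automorphism $\theta$ of any building of type $(W,S)$,
$$D_\theta(n)\le \omega^{n/2}\exp(Cn^{2/3}\log n)\quad\text{ for all large } n.$$

(2) If $W$ is irreducible and $\Disp(\theta)$ is infinite, then
$$D_\theta(n)\ge n^{-C}\omega^{n/2}\quad\text{ for all large } n.$$

In particular, $D_\theta(n)^{1/n}\to\sqrt\omega$ for every nontrivial automorphism of a thick irreducible building.
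\end{thm*}

The building need not be locally finite or come from a group, and $\theta$ need not preserve types. The theorem shows that $\S$0.1 (2) has no analogue when $\omega>1$, that is, when some irreducible factor of $W$ is neither finite nor affine. For $\omega=1$ it gives no information. We do not claim that the error term in (1) is optimal.

The exponent $1/2$ was known for a single conjugacy class in negative curvature, by work of Huber \cite{Hu} and of Parkkonen and Paulin \cite{PP}. Here $W$ may contain flats, and $\Disp(\theta)$ may meet infinitely many conjugacy classes.

\subsection{} To prove (1), we repeatedly replace a point $x$ of the building by the midpoint of $x$ and $\theta x$. This gives a sequence of displacements whose lengths weakly decrease to a bounded value. Driving a length reduction by a convex displacement function is a technique of He and Nie \cite{HN}, who used a gradient flow for affine Weyl groups. Marquis \cite{M1}, \cite{M2} obtained such reductions for all Coxeter groups.

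Our task is to count the ways of reversing the sequence. A step that loses $m$ units of length can be reversed in at most $\omega^{m/2}$ ways, up to a polynomial factor (section 2). Only boundedly many steps change the conjugacy class (section 3). Within one class, $O(n^{2/3})$ steps lead to a nearly straight element, and a class contains few of these (sections 4 and 5). The main outside inputs are the theorem of Chen and Hu \cite{CH} on Lusztig's boundedness conjecture and the theorem of Haglund and Wise \cite{HW} that Coxeter groups are virtually special. Part (2) is proved in section 6.

\subsection{} The same sequence shows that, in a thick building, $\Disp(\theta)$ is recovered from finitely many of its elements by a rule that involves only the Hecke algebra (Theorem \ref{finite}).

For Kac--Moody groups, He and Schremmer \cite{HS} have recently described the cocenter of the Hecke algebra. We obtain the growth rate of the set of $w$ for which the Deligne--Lusztig variety $X_w(b)$ of such a group is nonempty. It does not depend on $b$ (Corollary \ref{KM}).

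\section{Preliminary}

\subsection{}\label{notation} Let $\Omega$ be the finite group of automorphisms of $W$ that preserve $S$. Set $\tW=W\rtimes\Omega$ and $\ell(w\sigma)=\ell(w)$ for $w\in W$, $\sigma\in\Omega$.

The letter $n$ always denotes an integer $\ge 2$. Constants in $O(\cdot)$ depend only on $(W,S)$, unless we say otherwise. The growth function of $W$ is submultiplicative and has a rational generating series. Hence for $0\le m\le n$,
\[\tag{a} \omega^m\le \sharp\{w\in W;\ \ell(w)\le m\}\le n^{O(1)}\omega^m.\]

\subsection{}\label{davis} Let $\Sigma$ be the Davis complex of $(W,S)$ with its standard CAT(0) metric $d$; see \cite[Ch.~12]{AB2} and \cite{Da}. The group $\tW$ acts on $\Sigma$ properly and cocompactly by isometries. Let $K$ be the fundamental chamber and $o$ its center. Then $K$ is compact, $\Sigma=WK$, and $\Omega$ preserves $K$ and fixes $o$.

A {\it wall} is the fixed set $H$ of a reflection $s_H\in W$. Its complement is the union of two open half-spaces. The wall and the two closed half-spaces are convex. For $x\in\tW$, the point $xo$ lies on no wall, and $xK$ lies in every closed half-space containing $xo$. There is an integer $\kappa$ such that

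(a) a geodesic segment of length $t\ge 0$ meets at most $\kappa(t+1)$ walls.

Let $\fH(x)$ be the set of walls separating $o$ from $xo$. Then $\sharp\fH(x)=\ell(x)$, and $\ell(s_Hx)<\ell(x)$ for $H\in\fH(x)$. Moreover,
\[\tag{b} \ell(x\inv y)=\ell(x)+\ell(y)-2\,\sharp(\fH(x)\cap\fH(y)).\]

\subsection{}\label{hecke} Let $\cH$ be the Hecke algebra of $\tW$ over $\ZZ[\xi]$. It has a basis $(T_x)_{x\in\tW}$, with $T_xT_y=T_{xy}$ when the lengths add and $T_s^2=\xi T_s+1$ for $s\in S$. For $h\in\cH$, let $[h]_z$ be the coefficient of $T_z$ in $h$, and set $\supp(h)=\{z;\ [h]_z\neq0\}$.

We have $[T_xT_y]_z\in\NN[\xi]$ and $T_xT_y\equiv T_{xy}$ modulo $\xi$. Elements of $\supp(T_xT_y)$ have length at most $\ell(x)+\ell(y)$. The following statement was conjectured by Lusztig \cite{Lu} and proved by Chen and Hu \cite{CH}. It passes from $W$ to $\tW$ at once.

\begin{thm}\label{bound}
There is an integer $N$, depending only on $(W,S)$, such that $\deg\,[T_xT_y]_z\le N$ for all $x,y,z\in\tW$.
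\end{thm}

\subsection{}\label{building} We identify $\Delta$ with its set of chambers and write $\dist(c,c')=\ell(\delta(c,c'))$. The next two facts follow from the building axioms by induction on $\ell(y)$.

(a) If $\delta(c,c')=x$ and $\delta(c',c'')=y$, then $\delta(c,c'')\in\supp(T_xT_y)$.

(b) If $\Delta$ is thick, $x,y\in W$ and $\delta(c,c'')\in\supp(T_xT_y)$, then there exists $c'$ with $\delta(c,c')=x$ and $\delta(c',c'')=y$.

An {\it automorphism} is a permutation $\theta$ of $\Delta$ such that, for some $\sigma\in\Omega$, we have $\delta(\theta c,\theta c')=\sigma(\delta(c,c'))$ for all $c,c'$. We fix $\theta$ and set
$$w_c=\delta(c,\theta c)\,\sigma\in\tW,\qquad \cD=\{w_c;\ c\in\Delta\}=\Disp(\theta)\,\sigma.$$

Let $X$ be the Davis realization of $\Delta$. It is a CAT(0) space \cite{Da}, whose points are classes $[c,p]$ with $c\in\Delta$ and $p\in K$. The formula $\theta[c,p]=[\theta c,\sigma p]$ defines an isometry. If $A$ is an apartment containing $c$, then its realization is convex in $X$, and $[c',p]\mapsto\delta(c,c')p$ maps it isometrically onto $\Sigma$. If $A$ also contains $\theta c$, this map sends $[c,p]$ to $p$ and $\theta[c,p]$ to $w_cp$.

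\section{Counting factorizations}

\subsection{} We first show that allowing $n$ prescribed walls to be crossed free of charge changes the size of a ball by at most a polynomial factor.

\begin{prop}\label{free}
Let $\fA$ be a set of at most $n$ walls and $m\in\NN$. Then
$$\sharp\{y\in W;\ \ell(y)\le n,\ \sharp(\fH(y)-\fA)\le m\}\le n^{O(1)}\omega^m.$$
\end{prop}

\begin{proof}
Call a nonempty intersection of walls a {\it stratum}; we include $\Sigma$ itself. The {\it depth} of a stratum is the number of walls containing it. Strata are convex and have depth at most $\kappa$. For a stratum $F$, set
$$Y(F,\fA,n,m)=\{y\in W;\ yK\cap F\neq\emptyset,\ \ell(y)\le n,\ \sharp(\fH(y)-\fA)\le m\}.$$
We show, by descending induction on the depth, that this set has at most $n^{O(1)}\omega^m$ elements whenever $\sharp\fA\le n$. The proposition is the case $F=\Sigma$.

We may assume that $m\le n$ and that $Y=Y(F,\fA,n,m)$ is nonempty. Fix $y_0\in Y$ and $p_0\in y_0K\cap F$. Set $\fA'=\fA\cup\fH(y_0)$.

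Let $y\in Y$ and choose $p\in yK\cap F$. Then $[p_0,p]\subset F$. If this segment meets a wall of $\fA'$ that does not contain $F$, let $q$ be the point nearest to $p$ at which this happens, and choose $y'\in W$ with $q\in y'K$. Otherwise set $q=p_0$ and $y'=y_0$. We claim that
\[\tag{a} \sharp(\fH(y')-\fA')+\ell(y'^{-1}y)\le m+3\kappa.\]

Let $H\in\fH(y')-\fA'$ with $q\notin H$. The closed half-space of $H$ containing $o$ contains $p_0$ but not $q$. By convexity it does not contain $p$. So $H\in\fH(y)-\fA$.

Now let $H$ be a wall that separates $y'o$ from $yo$ and contains neither $p$ nor $q$. It does not contain $F$, and it meets the segment strictly between $q$ and $p$. So $H\notin\fA'$ by the choice of $q$. By convexity, $p_0$ lies in the same open half-space as $q$. Thus $y_0o$ and $y'o$ are on the same side of $H$. This is the side of $o$, since $H\notin\fH(y_0)$. So $H\in\fH(y)-\fA$ and $H\notin\fH(y')$.

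We have found two disjoint subsets of $\fH(y)-\fA$, after discarding at most $\kappa$ and $2\kappa$ walls respectively. This proves (a).

Set $n'=3n+3\kappa$ and $m'=\sharp(\fH(y')-\fA')$. By (a), $\ell(y')\le n'$. Either $y'=y_0$, or $y'\in Y(F\cap H,\fA',n',m')$ for some $H\in\fA'$ such that $F\cap H$ is a stratum of greater depth than $F$. The second case cannot occur if $F$ has depth $\kappa$. There are at most $2n$ choices for $H$. By induction, each value of $m'$ therefore allows at most $n^{O(1)}\omega^{m'}$ elements $y'$. By (a) and $\S$\ref{notation} (a), each of these arises from at most $n^{O(1)}\omega^{m+3\kappa-m'}$ elements $y$. Summing over $m'\le m+3\kappa$ gives the required bound.
\end{proof}

\begin{cor}\label{polygon}
Let $u\in\tW$, $r\ge2$ and $L\le n$. The number of tuples $(u_1,\dots,u_r)\in\tW^r$ with $u_1\cdots u_r=u$ and $\sum_i\ell(u_i)=L$ is at most $n^{O(1)}\omega^{(L-\ell(u))/2}$. Here the implied constant also depends on $r$.
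\end{cor}

\begin{proof}
We may assume that $\ell(u)\le L$. If $r=2$, then $\S$\ref{davis} (b) gives
$$\sharp(\fH(u_1)-\fH(u))=(L-\ell(u))/2.$$
Since $\Omega$ is finite, Proposition \ref{free} with $\fA=\fH(u)$ gives the bound.

For $r>2$, set $v=u_2\cdots u_r$, and fix the two numbers $\ell(u_1)$ and $\ell(v)$. There are at most $n^{O(1)}\omega^{(\ell(u_1)+\ell(v)-\ell(u))/2}$ pairs $(u_1,v)$. By induction, each comes from at most $n^{O(1)}\omega^{(L-\ell(u_1)-\ell(v))/2}$ tuples. We multiply, and sum over the at most $(n+1)^2$ values of the two lengths.
\end{proof}

\begin{cor}\label{triangle}
Let $z\in\tW$ and $L\le n$. The number of pairs $(x,y)\in\tW^2$ with $z\in\supp(T_xT_y)$ and $\ell(x)+\ell(y)=L$ is at most $n^{O(1)}\omega^{(L-\ell(z))/2}$.
\end{cor}

\begin{proof}
Expand $T_xT_y$ along a reduced expression of $y$. Each term is obtained by omitting some number $j$ of the letters and carries the factor $\xi^j$. There is no cancellation, so $j\le N$ by Theorem \ref{bound}. Thus
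$$y=y_0s_1y_1\cdots s_jy_j,\qquad z=xy_0y_1\cdots y_j,$$
where $s_i\in S$ and $\ell(x)+\sum_i\ell(y_i)=L-j$. There are boundedly many choices for $j$ and the $s_i$. Now apply Corollary \ref{polygon}.
\end{proof}

\section{Cyclic reduction}

\subsection{}\label{steps} Let $w\in\tW$. Suppose that $w=ab$ with $a\in W$, $b\in\tW$ and $\ell(w)=\ell(a)+\ell(b)$, and let $w'\in\supp(T_bT_a)$. We call these data a {\it step} and write $w\step w'$. Note that $\ell(w')\le\ell(w)$. The step is {\it folded} if $w'\neq ba$. In an unfolded step, $w'=a\inv wa$.

The next lemma is a form of the reduction method of Deligne and Lusztig \cite{DL}.

\begin{lem}\label{DL}
(1) Let $w_c=ab$ be a factorization as above, and let $A$ be an apartment containing $c$ and $\theta c$. If $c'\in A$ and $\delta(c,c')=a$, then $w_{c'}\in\supp(T_bT_a)$.

(2) Assume that $\Delta$ is thick. If $w\step w'$ and $w'\in\cD$, then $w\in\cD$.
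\end{lem}

\begin{proof}
In both cases $b=b_0\sigma$ with $b_0\in W$, and $T_bT_a=T_{b_0}T_{\sigma(a)}T_\sigma$.

(1) We have $\delta(c',\theta c)=b_0$ and $\delta(\theta c,\theta c')=\sigma(a)$. Apply $\S$\ref{building} (a).

(2) Let $w'=w_{c'}$. By $\S$\ref{building} (b), there is a chamber, which we write as $\theta c$, with $\delta(c',\theta c)=b_0$ and $\delta(\theta c,\theta c')=\sigma(a)$. Then $\delta(c,c')=a$. The lengths of $a$ and $b_0$ add, so $w_c=ab=w$.
\end{proof}

\begin{prop}\label{folds}
In any sequence of steps $w_0\step w_1\step w_2\step\cdots$, at most $N$ steps are folded.
\end{prop}

\begin{proof}
We use a substitute for the degree of the trace of $T_x\mapsto T_wT_xT_{w\inv}$. For finite Weyl groups, this trace occurs in Lusztig's work on Deligne--Lusztig varieties.

Let $\cH^+=\sum_x\NN[\xi]T_x$, a subsemiring of $\cH$. For $h,h'\in\cH^+$, set
$$E(h,h')=\sup_{x\in\tW}\deg\,[hT_xh']_x,$$
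where $\deg 0=-\infty$. Let $h_1,h_2\in\cH^+$ and $P_{x,y}=[h_1T_y]_x\,[h_2T_xh']_y$. Then
$$[h_1h_2T_xh']_x=\sum_yP_{x,y},\qquad [h_2h_1T_yh']_y=\sum_xP_{x,y}.$$
All $P_{x,y}$ lie in $\NN[\xi]$. Hence $E(h_1h_2,h')$ and $E(h_2h_1,h')$ both equal $\sup_{x,y}\deg P_{x,y}$. In the same way, $E(h',h_1h_2)=E(h',h_2h_1)$.

Set $E(w)=E(T_w,T_{w\inv})$. Taking $x=1$ shows that $E(w)\ge0$, and Theorem \ref{bound} gives $E(w)\le 2N$.

Let $w=ab\step w'$ be a step and $j=\deg\,[T_bT_a]_{w'}$. Then $j\ge1$ if the step is folded. We have $T_bT_a-\xi^jT_{w'}\in\cH^+$. Applying the anti-automorphism $T_x\mapsto T_{x\inv}$, we also have $T_{a\inv}T_{b\inv}-\xi^jT_{w'^{-1}}\in\cH^+$. Therefore
$$E(w)=E(T_aT_b,T_{b\inv}T_{a\inv})=E(T_bT_a,T_{a\inv}T_{b\inv})\ge 2j+E(w').$$
So $E$ weakly decreases along the sequence, and it drops by at least $2$ at each folded step.
\end{proof}

\section{Nearly straight elements}

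\subsection{}\label{raag} For $w\in\tW$, set $\ell_\infty(w)=\lim_{i\to\infty}\ell(w^i)/i$. This is invariant under conjugation. We call
$$e(w)=\ell(w)-\ell_\infty(w)\ge0$$
the {\it excess} of $w$. It vanishes exactly when $w$ is {\it straight}, that is, when $\ell(w^i)=i\,\ell(w)$ for all $i\ge0$.

Niblo and Reeves \cite{NR} construct a CAT(0) cube complex with a $W$-action, whose hyperplanes correspond to the walls. It has a vertex $v$ such that the edge-path distance from $v$ to $wv$ is $\ell(w)$. By Haglund and Wise \cite{HW}, its quotient by some torsion-free subgroup $\Gamma$ of finite index is special. This quotient has finitely many hyperplanes. So it maps by a local isometry to the Salvetti complex of a finitely generated right-angled Artin group $\Lambda$. Lifting to universal covers, we get a homomorphism
$$\phi:\Gamma\to\Lambda\quad\text{ with }\quad |\phi(\gamma)|=\ell(\gamma)\text{ for all }\gamma\in\Gamma.$$
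Here $|\cdot|$ is the standard word length on $\Lambda$. In particular, $\phi$ is injective. We shrink $\Gamma$ so that it is normal in $\tW$, and set $k=[\tW:\Gamma]$. Then $w^k\in\Gamma$ for all $w\in\tW$.

We use two standard facts about $\Lambda$; see \cite{Se}.

(a) Any $h\in\Lambda$ can be written as $fh_0f\inv$, with $h_0$ cyclically reduced and $|h|=2|f|+|h_0|$. Moreover, $|h_0^i|=i|h_0|$ for $i\ge0$.

(b) Cyclically reduced words representing conjugate elements are related by cyclic permutations and by exchanges of adjacent commuting letters.

For $h=\phi(w^k)$, (a) gives $|h_0|=k\,\ell_\infty(w)$. Since $|h|\le k\,\ell(w)$, we get
\[\tag{c} 2|f|\le k\,e(w),\qquad \ell(w^{2k})\le |h|+|h_0|\le 2k\,\ell(w)-k\,e(w).\]

\begin{prop}\label{few}
Let $u\in\tW$ and $e\ge0$. The number of $W$-conjugates $w$ of $u$ with $\ell(w)\le n$ and $e(w)\le e$ is at most $n^{O(1)}\exp(O(e))$.
\end{prop}

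\begin{proof}
We first count the possible $w^k$. They lie in at most $k$ conjugacy classes of $\Gamma$. Fix one of these, and write $\phi(w^k)=fh_0f\inv$ as above. Then $|h_0|\le kn$, and by $\S$\ref{raag} (c) there are $\exp(O(e))$ choices for $f$.

Given a word in the generators of $\Lambda$ and their inverses, consider the subwords obtained by keeping only the occurrences of one generator, or of two non-commuting generators. These subwords determine the word up to exchanges of adjacent letters belonging to distinct commuting generators. Such an exchange does not alter the subwords, and a cyclic permutation rotates each of them. Their number is bounded. So by $\S$\ref{raag} (b), there are $n^{O(1)}$ choices for $h_0$.

Now fix $w^k$. The factorization $w^k=w\cdot w^{k-1}$ has total length at most
$$k\,\ell(w)=k\,\ell_\infty(w)+k\,e(w)\le\ell(w^k)+ke.$$
By Corollary \ref{polygon}, with $kn$ in place of $n$, there are at most $n^{O(1)}\omega^{ke/2}$ choices for $w$.
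\end{proof}

\subsection{} Next we show that a large excess forces the orbits of $w$ in $\Sigma$ to bend. For $p\in K$, set
$$\beta(w,p)=2k\,d(p,wp)-d(p,w^{2k}p)\ge0.$$

\begin{lem}\label{bend}
If $\ell(w)\le n$ and $p\in K$, then $e(w)=O\big(1+\sqrt{n\,\beta(w,p)}\,\big)$.
\end{lem}

\begin{proof}
For each $0\le i<2k$, list the walls separating $w^io$ from $w^{i+1}o$. These lists have $2k\,\ell(w)$ entries in total. A wall that occurs in exactly one list belongs to $\fH(w^{2k})$. If $t$ walls occur in at least two lists, then $2k\,\ell(w)\le\ell(w^{2k})+2kt$. So $t\ge e(w)/2$ by $\S$\ref{raag} (c).

Each of these $t$ walls separates $w^jo$ from both $w^io$ and $w^lo$, for some $0\le i<j<l\le2k$. We fix a triple that serves at least $t/(2k+1)^3$ of the walls. Let $\rho$ be the distance from $w^jp$ to the segment $[w^ip,w^lp]$. By convexity of closed half-spaces, each of these walls meets every geodesic from $w^jp$ to that segment. Hence $e(w)=O(1+\rho)$ by $\S$\ref{davis} (a).

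We may assume that $\rho>0$. Set
$$\alpha=d(w^ip,w^jp),\quad \alpha'=d(w^jp,w^lp),\quad \lambda=\alpha+\alpha',\quad \gamma=d(w^ip,w^lp).$$
Apply the CAT(0) inequality to the point dividing $[w^ip,w^lp]$ in the ratio $\alpha:\alpha'$. It gives
$$\rho^2\le\alpha\alpha'(1-\gamma^2/\lambda^2)\le(\lambda^2-\gamma^2)/4\le\lambda(\lambda-\gamma)/2.$$
We have $\lambda\le(l-i)\,d(p,wp)=O(n)$ and
$$d(p,w^{2k}p)\le\gamma+(2k-l+i)\,d(p,wp).$$
Thus $\lambda-\gamma\le\beta(w,p)$, and the lemma follows.
\end{proof}

\section{The upper bound}

\subsection{} Let $g$ be an isometry of a CAT(0) space. A {\it midpoint sequence} for $g$ is a sequence $(x_j)$ in which $x_{j+1}$ is the midpoint of $[x_j,gx_j]$. This is Krasnoselskii's iteration. The next lemma is of a kind that is well known in metric fixed point theory \cite{GK}.

\begin{lem}\label{heat}
Let $(x_j)$ be a midpoint sequence for $g$, and $d_j=d(x_j,gx_j)$.

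(1) For $m\ge2$, we have $d_j-d_{j+m-1}\ge2^{1-m}\big(m\,d_j-d(x_j,g^mx_j)\big)$. In particular, $(d_j)$ weakly decreases.

(2) For any point $y$, we have $\lim_jd_j\le d(y,gy)$.
\end{lem}

\begin{proof}
Set $L_j(m)=d(x_j,g^mx_j)$. Compare the segments $[x_j,gx_j]$ and $[g^{m+1}x_j,g^mx_j]$. Convexity of the metric gives
$$L_{j+1}(m)\le\tfrac12\big(L_j(m+1)+L_j(m-1)\big)\quad\text{ for } m\ge1.$$
Also $L_j(0)=0$. Let $(Z_t)$ be the simple random walk on $\NN$, started at $1$ and stopped at $0$. Iterating the inequality, we get $d_{j+t}\le\mathbb E\,L_j(Z_t)$. Note that $\mathbb E\,Z_t=1$.

(1) We have $L_j(i)\le i\,d_j$ for all $i$, and $Z_{m-1}=m$ with probability $2^{1-m}$. This gives the inequality. Taking $m=2$ gives $d_{j+1}\le d_j$.

(2) We have $L_0(i)\le i\,d(y,gy)+2d(x_0,y)$. Hence
$$d_t\le d(y,gy)+2d(x_0,y)\,\mathbb P(Z_t\neq0),$$
and the last probability tends to $0$.
\end{proof}

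\begin{lem}\label{prefix}
Let $w\in\tW$, $p\in K$ and $q\in[p,wp]$. Then there exists $a\in W$ with $q\in aK$ and $\ell(w)=\ell(a)+\ell(a\inv w)$.
\end{lem}

\begin{proof}
Choose $a$ of minimal length with $q\in aK$. Let $H\in\fH(a)$. Then $q\notin H$, as otherwise $s_Ha$ would be a shorter choice. So the closed half-space of $H$ containing $o$ contains $p$ but not $q$. It therefore does not contain $wp$, and $H\in\fH(w)$. Now use $\S$\ref{davis} (b).
\end{proof}

\subsection{}\label{sequence} Given a chamber $c_0$, we define chambers $c_j$, points $p_j\in K$ and elements $w_j=w_{c_j}\in\cD$. Set $p_0=o$. Suppose that $c_j$ and $p_j$ are defined. Let $q$ be the midpoint of $[p_j,w_jp_j]$, and choose $a_j$ by Lemma \ref{prefix}. Set $p_{j+1}=a_j\inv q$. In an apartment containing $c_j$ and $\theta c_j$, let $c_{j+1}$ be the chamber with $\delta(c_j,c_{j+1})=a_j$.

By Lemma \ref{DL} (1), the factorization $w_j=a_j\cdot(a_j\inv w_j)$ gives a step $w_j\step w_{j+1}$. We call it {\it step $j$}.

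By $\S$\ref{building}, the points $[c_j,p_j]$ form a midpoint sequence for $\theta$ in $X$, with $d_j=d(p_j,w_jp_j)$. Apply Lemma \ref{heat} (2) with a fixed point $y\in X$. Since $K$ is compact and $\tW$ acts properly, we obtain:

(a) There is an integer $L_\theta$, independent of $c_0$, such that $\ell(w_j)\le L_\theta$ for all large $j$.

Together with Lemma \ref{DL} (2), this proves the following.

\begin{thm}\label{finite}
Assume that $\Delta$ is thick. Let $\cD_0$ be the finite set of elements of $\cD$ of length at most $L_\theta$. Then $w\in\tW$ lies in $\cD$ if and only if some sequence of steps leads from $w$ to an element of $\cD_0$.
\end{thm}

We now return to an arbitrary building.

\begin{prop}\label{contract}
In the notation of $\S$\ref{sequence}, assume that $\ell(w_0)\le n$. Let $t\ge1$ and $J=2kt$. If the steps $i,\dots,i+J-1$ are unfolded, then
$$e(w_{i+J})=O(1+n/\sqrt t\,).$$
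\end{prop}

\begin{proof}
For $i\le j\le i+J$, set $g_j=a_i\cdots a_{j-1}$, with $g_i=1$. Then $w_j=g_j\inv w_ig_j$, and the points $g_jp_j$ form the beginning of a midpoint sequence for $w_i$ in $\Sigma$. By Lemma \ref{heat} (1) with $m=2k$,
$$d_j-d_{j+2k}\ge d_j-d_{j+2k-1}\ge2^{1-2k}\beta(w_j,p_j)$$
for $j=i,\,i+2k,\,\dots,\,i+2k(t-1)$. The left-hand sides add up to at most $d_i=O(n)$. So $\beta(w_j,p_j)=O(n/t)$ for one of these $j$. By Lemma \ref{bend}, $e(w_j)=O(1+n/\sqrt t\,)$.

Finally, $w_{i+J}$ is conjugate to $w_j$ and is no longer than $w_j$. Hence $e(w_{i+J})\le e(w_j)$.
\end{proof}

\begin{thm}\label{upper}
We have $D_\theta(n)\le D_\theta(L_\theta)\,\omega^{n/2}\exp(O(n^{2/3}\log n))$.
\end{thm}

\begin{proof}
Set $t=\lceil n^{2/3}\rceil$ and $J=2kt$. Let $w\in\cD$ with $\ell(w)\le n$. By $\S$\ref{sequence}, we get steps $w=w_0\step\cdots\step w_M$ with $\ell(w_M)\le L_\theta$.

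Call step $j$ {\it late} if $j\ge J$ and the steps $j-J,\dots,j$ are all unfolded. By Proposition \ref{folds}, at most $(N+1)(J+1)$ steps are not late. An unfolded step that follows a late step is late. So the late steps form at most $N+1$ maximal intervals.

We replace each such interval by a single {\it jump} from its initial element $w_j$ to its final element $w_{j'}$. These two elements are $W$-conjugate, and $e(w_j)=O(n^{2/3})$ by Proposition \ref{contract}. We obtain a sequence
$$w=u_0,\ u_1,\ \dots,\ u_h=w_M,\qquad h=O(n^{2/3}),$$
of weakly decreasing lengths, in which each transition is a step or a jump.

It remains to count these sequences. Fix $h$, the lengths $\ell(u_i)$, and the positions of the jumps. There are $\exp(O(n^{2/3}\log n))$ ways to do so. There are at most $D_\theta(L_\theta)$ choices for $u_h$. Suppose that $u_{i+1}$ has been chosen.

If the transition is a step, then $u_i=ab$ with $\ell(a)+\ell(b)=\ell(u_i)$ and $u_{i+1}\in\supp(T_bT_a)$. By Corollary \ref{triangle}, there are at most
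$$n^{O(1)}\omega^{(\ell(u_i)-\ell(u_{i+1}))/2}$$
choices for $u_i$.

If the transition is a jump, there are $\exp(O(n^{2/3}))$ choices by Proposition \ref{few}. This happens at most $N+1$ times.

The differences $\ell(u_i)-\ell(u_{i+1})$ are nonnegative and add up to at most $n$. Multiplying the bounds proves the theorem.
\end{proof}

\section{The lower bound and applications}

\subsection{} In Lemma \ref{nbhd}, $W$ is irreducible and $\omega>1$, so that $W$ is neither finite nor affine. Let $\bar\Sigma=\Sigma\cup\partial\Sigma$ be the visual compactification.

By Caprace and Fujiwara \cite[\S4]{CF}, $W$ contains two rank one isometries of $\Sigma$ with no common fixed point in $\partial\Sigma$. A rank one isometry $h$ fixes exactly two points $h^\pm$ of $\partial\Sigma$. It has the following properties \cite[III.3]{Ba}.

(a) There are neighborhoods $V^\pm$ of $h^\pm$ in $\bar\Sigma$, and a bounded subset of $\Sigma$ that meets every geodesic from $V^-$ to $V^+$.

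(b) If $V$ and $U$ are neighborhoods of $h^-$ and $h^+$, then $h^m(\bar\Sigma-V)\subset U$ and $h^{-m}(\bar\Sigma-U)\subset V$ for all large $m$.

\begin{lem}\label{nbhd}
Let $\zeta,\eta\in\partial\Sigma$. There are open subsets $U_0\supset U_1\supset U_2$ of $\bar\Sigma$ and an integer $R$ such that

(1) neither $\zeta$ nor $\eta$ lies in the closure of $U_0$;

(2) if $i\in\{0,1\}$ and $x,y\in\tW$ satisfy $xo\notin U_i$ and $yo\in U_{i+1}$, then $\sharp(\fH(x)\cap\fH(y))\le R$;

(3) $\bar\Sigma$ is covered by two $W$-translates of $U_2$.
\end{lem}

\begin{proof}
The two rank one elements have four fixed points in all. So we can choose a rank one element $h\in W$ with $h^+\notin\{\zeta,\eta\}$, and an element $g\in W$ with $gh^-\neq h^-$. Let $U_0$ be an open neighborhood of $h^+$ satisfying (1). We take $V^+$ to be open.

Given $U_i$, choose $m$ with $h^{-m}(\bar\Sigma-U_i)\subset V^-$, and set $U_{i+1}=U_i\cap h^mV^+$. This is an open neighborhood of $h^+$. If $xo\notin U_i$ and $yo\in U_{i+1}$, then by (a) the segment $[xo,yo]$ contains a point $z$ at bounded distance from $o$. By convexity, each wall in $\fH(x)\cap\fH(y)$ meets $[o,z]$. This proves (2).

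Let $V$ be a neighborhood of $h^-$ with $V\cap gV=\emptyset$. Then $\bar\Sigma-V$ and $g(\bar\Sigma-V)$ cover $\bar\Sigma$. By (b), each of them lies in a translate of $U_2$.
\end{proof}

\begin{thm}\label{lower}
Assume that $W$ is irreducible and $\Disp(\theta)$ is infinite. Then $D_\theta(n)\ge n^{-O(1)}\omega^{n/2}$ for all large $n$.
\end{thm}

\begin{proof}
There is nothing to prove if $\omega=1$, so let $\omega>1$. By compactness, $\cD$ contains a sequence of elements $w$, with lengths tending to infinity, along which $wo$ and $w\inv o$ converge to points $\zeta$ and $\eta$ of $\partial\Sigma$. Let $U_0,U_1,U_2$ and $R$ be as in Lemma \ref{nbhd}. We fix $w=w_{c_0}\in\cD$ with
$$wo\notin U_0,\qquad w\inv o\notin U_0,\qquad \ell(w)>2R.$$

For a chamber $c$, set $\pi(c)=\delta(c_0,c)$. Then $\pi(\theta c_0)o=wo$ and $\pi(\theta\inv c_0)o=w\inv o$. The map $\pi$ is a retraction onto an apartment, so it does not increase distances. By $\S$\ref{davis} (b), for all chambers $c,c'$,
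\[\tag{a} \dist(c,c')\ge\ell(\pi(c))+\ell(\pi(c'))-2\,\sharp\big(\fH(\pi(c))\cap\fH(\pi(c'))\big).\]

Let $x\in W$ with $xo\in U_2$ and $2\ell(x)+\ell(w)\le n$. Choose a chamber $c$ with $\pi(c)=x$, and set $u=\pi(\theta c)$. We claim that
\[\tag{b} \ell(x)+\ell(u)-2R\le\ell(w_c)\le\ell(x)+\ell(u)\le n.\]

The last two inequalities follow from the triangle inequality, since $\ell(u)\le\ell(w)+\ell(x)$. For the first, apply (a) to $\theta\inv c_0$ and $c$. As $w\inv o\notin U_0$ and $xo\in U_1$, we get
$$\ell(u)=\dist(\theta\inv c_0,c)\ge\ell(w)+\ell(x)-2R.$$
Next apply (a) to $\theta c_0$ and $\theta c$, which are at distance $\ell(x)$. We get
$$\sharp(\fH(w)\cap\fH(u))\ge\tfrac12\big(\ell(w)+\ell(u)-\ell(x)\big)\ge\ell(w)-R>R.$$
Since $wo\notin U_0$, this forces $uo\notin U_1$. Now (a), applied to $\theta c$ and $c$, gives the first inequality of (b).

By $\S$\ref{building} (a), $\delta(c,\theta c)\in\supp(T_{x\inv}T_u)$. So by (b) and Corollary \ref{triangle}, a given value of $\delta(c,\theta c)$ arises from at most $(2R+1)\,\omega^R\,n^{O(1)}$ elements $x$.

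By Lemma \ref{nbhd} (3) and $\S$\ref{notation} (a), the number of available $x$ is at least $\epsilon\,\omega^{n/2}$ for large $n$, where $\epsilon>0$ does not depend on $n$. Absorbing $\epsilon$ and $R$ into one more power of $n$ finishes the proof.
\end{proof}

Theorems \ref{upper} and \ref{lower} give parts (1) and (2) of the theorem in the introduction. Its last assertion follows from $\S$0.1 (1) if $W$ is infinite, and is trivial if $W$ is finite.

\subsection{} For completeness we record a qualitative statement that also covers the affine case, where a short argument with straight elements is enough.

\begin{cor}
If $W$ is infinite, then $\Disp(\theta)\neq W$.
\end{cor}

\begin{proof}
If $\omega>1$, this follows from Theorem \ref{upper}. If $\omega=1$, then $W$ is the product of a finite Coxeter group and a nontrivial affine Weyl group $W_a$, and $\sigma$ preserves $W_a$. The element $\sigma$ is straight of length $0$. By \cite[Proposition 3.1]{HN}, twisted Coxeter elements of $W_a\sigma$ are straight, and they have positive length.

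If $w_c$ is straight, then $\dist(c,\theta^ic)=i\,\ell(w_c)$ for all $i\ge0$. The limit of $\dist(c,\theta^ic)/i$ does not depend on $c$. So all straight elements of $\cD$ have the same length, and $\cD\neq W\sigma$.
\end{proof}

\subsection{} Let $G$ be a split minimal Kac--Moody group over $\bar{\mathbb F}_q$, with standard Borel subgroup $B$, Weyl group $W$ and Frobenius map $F$. For $w\in W$ and $b\in G$, set
$$X_w(b)=\{gB\in G/B;\ g\inv bF(g)\in BwB\}.$$

\begin{cor}\label{KM}
Assume that $W$ is irreducible. Then for every $b\in G$,
$$\lim_{n\to\infty}\sharp\{w\in W;\ \ell(w)\le n,\ X_w(b)\neq\emptyset\}^{1/n}=\sqrt\omega.$$
\end{cor}

\begin{proof}
The map $\theta:gB\mapsto bF(g)B$ is an automorphism of the thick building $G/B$, and $X_w(b)\neq\emptyset$ if and only if $w\in\Disp(\theta)$. If $\theta$ fixes the chamber $B$, then it acts on each panel through $B$, a projective line, as the Frobenius map followed by a projective transformation. This is not the identity. So $\theta\neq1$, and the theorem in the introduction applies.
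\end{proof}

\begin{thebibliography}{GHKR}

\bibitem[AB1]{AB1} P. Abramenko and K. S. Brown, \emph{Automorphisms of non-spherical buildings have unbounded displacement}, Innov. Incidence Geom. 10 (2009).

\bibitem[AB2]{AB2} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem[Ba]{Ba} W. Ballmann, \emph{Lectures on Spaces of Nonpositive Curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem[CF]{CF} P.-E. Caprace and K. Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups}, Geom. Funct. Anal. 19 (2010).

\bibitem[CH]{CH} X. Chen and H. Hu, \emph{Boundedness of Lusztig's $a$-function}, arXiv preprint, 2025.

\bibitem[Da]{Da} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

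\bibitem[GK]{GK} K. Goebel and W. A. Kirk, \emph{Topics in Metric Fixed Point Theory}, Cambridge University Press, 1990.

\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).

\bibitem[GHN]{GHN} U. G\"ortz, X. He and S. Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[HW]{HW} F. Haglund and D. T. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. 224 (2010).

\bibitem[He]{He} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).

\bibitem[HN]{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Coxeter groups, II}, arXiv preprint, 2011.

\bibitem[HS]{HS} X. He and F. Schremmer, \emph{Cocenter of Hecke algebras of Kac--Moody groups}, arXiv:2609.12385.

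\bibitem[Hu]{Hu} H. Huber, \emph{\"Uber eine neue Klasse automorpher Funktionen und ein Gitterpunktproblem in der hyperbolischen Ebene. I}, Comment. Math. Helv. 30 (1956).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Hecke Algebras with Unequal Parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem[M1]{M1} T. Marquis, \emph{Conjugacy classes and straight elements in Coxeter groups}, J. Algebra 407 (2014).

\bibitem[M2]{M2} T. Marquis, \emph{Cyclically reduced elements in Coxeter groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[NPV]{NPV} Y. Neaime, J. Parkinson and H. Van Maldeghem, \emph{Uniclass automorphisms of spherical buildings}, arXiv preprint, 2024.

\bibitem[NR]{NR} G. A. Niblo and L. D. Reeves, \emph{Coxeter groups act on CAT(0) cube complexes}, J. Group Theory 6 (2003).

\bibitem[PP]{PP} J. Parkkonen and F. Paulin, \emph{On the hyperbolic orbital counting problem in conjugacy classes}, Math. Z. 279 (2015).

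\bibitem[Se]{Se} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989).

\bibitem[We]{We} M.-L. Wermer, \emph{Automorphisms of buildings}, dissertation, Justus-Liebig-Universit\"at Gie{\ss}en, 2015.

\end{thebibliography}

\end{document}
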